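\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\len}{len}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{On prime non-primitive V-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be any field. We construct, in ZFC, a prime $k$-algebra which has no faithful simple left module, although all of its simple left modules are injective. This answers in the negative Fisher's 1974 question of whether a prime V-ring must be primitive. We also show that a prime von Neumann regular ring is primitive whenever its nonzero prime ideals are maximal.
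\end{abstract}

\maketitle

\section{Introduction, and the Primitivity Theorem}

A commutative ring is von Neumann regular precisely when all of its simple modules are injective. For noncommutative rings these two conditions are independent, and they define two classes, the regular rings and the \emph{V-rings}. In both classes every prime ring is semiprimitive, so it is natural to ask whether every prime ring is in fact primitive.

For regular rings this was asked by Kaplansky \cite{K}. The answer is yes for countable rings \cite{FS}, for self-injective rings \cite{G}, and for algebras of countable dimension \cite{AB}, but Domanov \cite{Dom} showed that it is no in general. Abrams, Bell and Rangaswamy \cite{ABR} obtained large families of counterexamples from their description of the primitive Leavitt path algebras, and further families were built by Baccella \cite{Bac}.

For V-rings the question was raised by Fisher \cite{F} in 1974: \emph{is a prime right V-ring right primitive?} It is recorded as open in \cite{DNS} and \cite{RS}. Davvaz, Nazemian and Srivastava \cite{DNS} gave a positive answer under the stronger hypothesis that every simple module is $\Sigma$-injective. In the current article we settle Fisher's question. We work with left modules; the right-handed statement follows by passing to the opposite ring. Our main result (Theorem \ref{main}) uses no set-theoretic hypothesis beyond ZFC.

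\medskip

{\bf Theorem.} Let $k$ be any field. There is a $k$-algebra $R$ with the following properties.
\begin{enumerate}[(i)]
\item $R$ is a prime left V-ring.
\item $R$ is not left primitive.
\item The nonzero proper ideals of $R$ are the finite intersections of $\aleph_1$ distinct maximal ideals $P_x$, and each $R/P_x$ is von Neumann regular.
\item $R$ is a directed union of artinian subalgebras.
\item $R$ is right primitive.
\end{enumerate}

\medskip

As in \cite{ABR}, the failure of primitivity comes from an uncountable family of ideals with which no proper left ideal can be simultaneously comaximal. The new difficulty is that \emph{all} simple modules must be controlled. We build $R$ inside a simple regular ring $Q$ as an intersection of ``local'' subrings $O_x$, indexed by the countable ordinals $x$, much as a Dedekind domain sits inside its quotient field. Each $O_x$ lies in the idealizer of a right ideal $\m_x$ of $Q$. Two things have to be arranged. The residue rings $O_x/\m_x$ must be simple V-rings, and we make them skew group rings over large division rings (Section \ref{skew}). The right ideals $\m_x$ must be in general position, and we achieve this through an amalgamation of simple artinian rings (Sections \ref{generic}, \ref{marked} and \ref{construction}). General position then forces every simple left $R$-module to be a module over one of the residue rings (Section \ref{final}).

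We begin by fixing terminology. Rings, modules and ring homomorphisms are unital, and ``ideal'' means two-sided ideal. A ring is \emph{left primitive} in case it has a faithful simple left module, and a \emph{left V-ring} in case each of its simple left modules is injective. By \cite{MV}, a ring is a left V-ring if and only if each left ideal is an intersection of maximal left ideals, and such a ring is \emph{fully left idempotent}, meaning that $L^2=L$ for every left ideal $L$. Regular rings are fully idempotent on both sides. In a fully left idempotent ring $R$ we have $a\in RaRa$ for all $a$, so that
\begin{equation}\label{units}
\text{for every ideal $I$ and every $a\in I$ there is $e\in I$ with $ea=a$.}
\end{equation}

Our first result is a positive one. Its proof is a transfinite version of the countable argument of Fisher and Snider \cite{FS}. Note the change of side between hypothesis and conclusion.

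\begin{thm}\label{positive}
Let $R$ be a prime, fully left idempotent ring in which every nonzero right primitive ideal is maximal. Then $R$ is right primitive.
\end{thm}

\begin{proof}
Suppose not, so that every right primitive ideal is maximal. We show by induction on the cardinal $\kappa$ that for any $\kappa$ nonzero ideals there is a right primitive ideal containing none of them. Applied to the set of all nonzero ideals, this gives a contradiction.

The Jacobson radical of $R$ is zero by (\ref{units}). As $R$ is prime, this settles the case of finite $\kappa$. So let $\kappa$ be infinite, and let $I_\alpha$ $(\alpha<\kappa)$ be nonzero ideals. We recursively choose $e_\alpha\in I_\alpha$, and for each finite $F\subseteq\kappa$ an element $b_F\neq 0$ with $b_F(1-e_\beta)=0$ for all $\beta\in F$. Put $b_\emptyset=1$. At step $\alpha$, the induction hypothesis provides a maximal ideal $P$ which contains neither $I_\alpha$ nor any $b_F$ with $F\subseteq\alpha$. Choose $e_\alpha\in I_\alpha$ with $1-e_\alpha\in P$. Given a finite $F\subseteq\alpha$, use (\ref{units}) to find $e\in P$ with $(1-e)b_F(1-e_\alpha)=0$, and put $b_{F\cup\{\alpha\}}=(1-e)b_F$. This element is congruent to $b_F$ modulo $P$, hence nonzero.

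The elements $b_F$ show that the right ideal $\sum_\alpha(1-e_\alpha)R$ is proper. So some simple right module contains a vector $v\neq0$ with $ve_\alpha=v$ for all $\alpha$, and the annihilator of this module contains no $I_\alpha$.
\end{proof}

In particular Kaplansky's question has a positive answer in classical Krull dimension one, whatever the size of the ring.

\begin{cor}\label{dimone}
Let $R$ be a prime ring in which every nonzero prime ideal is maximal. If $R$ is von Neumann regular, or is both a left and a right V-ring, then $R$ is left and right primitive.
\end{cor}

So the one-sidedness of the construction which follows is unavoidable for a ring with the ideal structure (iii).

\section{Representations over division rings: generic intertwiners}\label{generic}

For the rest of the article $k$ is a fixed field, and all rings and ring homomorphisms are $k$-algebras and $k$-algebra homomorphisms. We need the following results of Cohn on free ideal rings (firs); see \cite[\S\S 2.4, 2.6, 7.5]{C2} and \cite[\S 5.3]{C1}.

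\begin{thm}\label{cohn}
\begin{enumerate}
\item Let $D$ be a division ring. The tensor ring over $D$ of any $D$-bimodule is a fir. The coproduct over $D$ of any family of division rings containing $D$ is a fir, and contains each member of the family.
\item Every fir $\mathcal T$ is a subring of a division ring, its universal field of fractions, to which each automorphism of $\mathcal T$ extends uniquely. The rank of a matrix over $\mathcal T$, computed in this division ring, is at least the rank of its image under any homomorphism from $\mathcal T$ to a division ring.
\end{enumerate}
\end{thm}

In particular, any finite set of division rings embeds in a single one.

A \emph{$D$-space} will mean a finite-dimensional right vector space over the division ring $D$. A \emph{representation} of a ring $A$ over $D$ is a $D$-space $V$ with a homomorphism $A\to\End_D(V)$. Maps between representations are always assumed $D$-linear, and they keep their names under extension of scalars.

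Suppose $A\cong {\rm M}_d(D_0)$ is simple artinian, and write $\len A=d$. The dimension of any representation of $A$ over $D$ is a multiple of $d$, and every multiple occurs if $D_0$ embeds in $D$. For $a\in A$ put $\rk(a)=\operatorname{length}(aA)/d$. Then $\rk(a)=\dim aV/\dim V$ for every nonzero representation $V$. Thus $\rk$ is preserved by homomorphisms between simple artinian rings, and is defined on any directed union of such rings.

The next result says that a generic $A$-linear map drops rank only for reasons which are visible in $A$. The perturbation step in its proof is the familiar one from the theory of linear spaces of matrices \cite{Fl}.

\begin{prop}\label{intertwiner}
Let $M$ and $N$ be representations of a simple artinian ring $A$ over $D$. There are a division ring $\wt D\supseteq D$ and an $A$-linear map $g:\wt M\to\wt N$, where tildes denote extension of scalars to $\wt D$, with the following property. Let $r:X\to M$, $\ell:N\to Y$ and $c:X\to Y$ be any maps of $D$-spaces, and put
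$$h=c+\ell g r:\wt X\to\wt Y.$$
Then there is an idempotent $f\in A$ for which
$$r(\ker h)\subseteq f\wt M\quad\text{and}\quad \ell(f\wt N)\subseteq\im h.$$
\end{prop}

\begin{proof}
Let $N^*=\Hom_D(N,D)$, a $(D,A)$-bimodule, and let $\mathcal T$ be the tensor ring of the $D$-bimodule $N^*\otimes_AM$. If $\Lambda$ is a ring containing $D$, then the $(A,\Lambda)$-bimodule maps $M\otimes_D\Lambda\to N\otimes_D\Lambda$ correspond to the $D$-bimodule maps $N^*\otimes_AM\to\Lambda$, and so to the homomorphisms $\mathcal T\to\Lambda$ which fix $D$. Let $g$ correspond to the identity of $\mathcal T$, so that
\begin{equation}\label{univ}
\gamma(g(z))=\gamma\otimes z\in\mathcal T\qquad(\gamma\in N^*,\ z\in M).
\end{equation}
Let $\wt D$ be the universal field of fractions of $\mathcal T$. By Theorem \ref{cohn}(2), the rank of $h$ cannot increase if $g$ is replaced by any $A$-linear map defined over a division ring containing $D$.

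Put $Z=r(\ker h)\subseteq\wt M$ and $C=\{\nu\ell\mid \nu\in\wt Y^*,\ \nu h=0\}\subseteq\wt N^*$. We claim that
\begin{equation}\label{vanish}
\gamma\otimes z=0\ \text{ in }\ \wt N^*\otimes_A\wt M\qquad\text{for all }\gamma\in C,\ z\in Z.
\end{equation}
Suppose this fails for $\gamma=\nu\ell$ and $z=r\xi$, where $\nu h=0$ and $h\xi=0$. Repeat the construction of the first paragraph for $\wt M$ and $\wt N$. By (\ref{univ}) we get a division ring $D'\supseteq\wt D$ and an $A$-linear map $g'$ over $D'$ for which $\sigma=\nu\ell g'r\xi$ is nonzero. Let $\rho$ be the rank of $h$. Choose bases in which $h$ has matrix ${\rm diag}(I_\rho,0)$, with $\xi$ the $(\rho+1)$st basis vector of $\wt X$ and $\nu$ the $(\rho+1)$st coordinate on $\wt Y$. Over the Laurent series ring $D'((t))$, with $t$ central, consider
$$c+\ell(g+tg')r=h+t\,\ell g'r.$$
Take the leading $(\rho+1)\times(\rho+1)$ block of its matrix and divide the last row by $t$. The result has entries in $D'[t]$, and at $t=0$ it is triangular with diagonal $(1,\dots,1,\sigma)$. So it is invertible over $D'[[t]]$. Hence replacing $g$ by the $A$-linear map $g+tg'$ increases the rank, a contradiction which proves (\ref{vanish}).

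For $\gamma\in C$ let $J_\gamma=\{a\in A\mid\gamma a=0\}$. As $A$ is semisimple, $\gamma A\cong A/J_\gamma$ is a direct summand of $\wt N^*$, so (\ref{vanish}) gives $Z\subseteq J_\gamma\wt M$. The intersection of all the right ideals $J_\gamma$ is already an intersection of finitely many of them, and equals $fA$ for an idempotent $f$. Since $\wt M$ is flat over $A$, we get $Z\subseteq f\wt M$. Finally $Cf=0$, so every functional which vanishes on $\im h$ also vanishes on $\ell(f\wt N)$.
\end{proof}

\begin{cor}\label{dichotomy}
In Proposition \ref{intertwiner}, suppose that $X=M$, that $r$ is the identity, that $Y$ is a representation of $A$, and that $c$ and $\ell$ are $A$-linear. Then either $h$ is injective or $\ell(\wt N)\subseteq\im h$. In particular, after enlarging $D$,
\begin{enumerate}
\item two given representations of $A$ of the same dimension become isomorphic, and
\item a given surjective $A$-linear map $\tau:N\to M$ has an $A$-linear section.
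\end{enumerate}
\end{cor}

\begin{proof}
If $\ker h\ne0$ then $f\neq0$, so $AfA=A$. The $A$-submodule $\im h$ contains $\ell(f\wt N)$, and hence contains $\ell(\wt N)$. For (1) take $c=0$ and $\ell=1$. For (2) take $c=0$ and $\ell=\tau$. In both cases $h$ is an injective or surjective map between spaces of equal dimension, so is bijective. In (2) the section is $gh^{-1}$.
\end{proof}

\section{Simple V-rings: the residue rings}\label{skew}

In this section we produce the simple factor rings of our example. The underlying idea, which is to enlarge the coefficients of a skew ring until enough linear systems have solutions, goes back to Cozzens \cite{Coz} and Osofsky \cite{O}.

Let $G_n$ be the symmetric group on $\{1,\dots,n\}$, and let $G=\bigcup_nG_n$. The group $G$ acts on $K_0=k(t_1,t_2,\dots)$ by permuting the variables.

\begin{defn}
A \emph{$G$-field} is a division ring $K\supseteq K_0$, not necessarily commutative, together with an action of $G$ by automorphisms which extends the action on $K_0$. Inclusions of $G$-fields are understood to be equivariant. We write $\Gamma_n(K)=K\rtimes G_n$ for the skew group ring, and $\Gamma(K)=\bigcup_n\Gamma_n(K)$. A homomorphism into $\Gamma(K)$ is \emph{bounded} in case its image lies in some $\Gamma_n(K)$.
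\end{defn}

The rule $(ag)v=a\,g(v)$ makes $K$ a simple left module over $\Gamma(K)$ and over each $\Gamma_n(K)$.

\begin{lem}\label{structure}
Let $K\subseteq K'$ be $G$-fields, and let $\Delta\subseteq\Delta'$ be their rings of $G_n$-fixed elements. Then $K$ has right dimension $n!$ over $\Delta$, and $\Gamma_n(K)=\End_\Delta(K)$. Moreover $K'=K\otimes_\Delta\Delta'$, and the inclusion $\Gamma_n(K)\subseteq\Gamma_n(K')$ is extension of scalars.
\end{lem}

\begin{proof}
By Galois theory $\Gamma_n(K_0)$ is a ring of $n!\times n!$ matrices over a field. So $\Gamma_n(K)$ is a direct sum of $n!$ isomorphic nonzero left ideals. Its left $K$-dimension is $n!$, so these left ideals are simple. Thus $\Gamma_n(K)$ is simple artinian of length $n!$. The endomorphisms of its simple module $K$ are the right multiplications by elements of $\Delta$, which gives the first assertion.

Let $(v_i)$ be a right $\Delta$-basis of $K$, and choose $\gamma_j\in\Gamma_n(K)$ with $\gamma_jv_i=\delta_{ij}$. If $\sum v_id_i=0$ with $d_i\in\Delta'$, then applying $\gamma_j$ gives $d_j=0$. So $(v_i)$ is a right $\Delta'$-basis of $K'$, and the rest follows.
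\end{proof}

In particular $\Gamma(K)$ is simple and von Neumann regular. The next lemma shows that these rings are flexible enough to absorb any simple artinian ring.

\begin{lem}\label{extension}
Let $E\subseteq E'$ be simple artinian rings, and let $\theta:E\to\Gamma(K)$ be bounded. Then $\theta$ extends to a bounded homomorphism $E'\to\Gamma(K')$ for some $G$-field $K'\supseteq K$.
\end{lem}

\begin{proof}
Choose $n$ such that $\theta(E)\subseteq\Gamma_n(K)$ and $\len E'$ divides $n!$, and let $\Delta$ be the ring of $G_n$-fixed elements of $K$. Then $K$ is a representation of $E$ over $\Delta$ of dimension $n!$. Over a suitable extension of $\Delta$, the ring $E'$ also has a representation of dimension $n!$. By Corollary \ref{dichotomy}(1) there is therefore a division ring $D\supseteq\Delta$ such that the action of $E$ on $K\otimes_\Delta D$ extends to $E'$. By Lemma \ref{structure}, it suffices to find a $G$-field $K'\supseteq K$ whose $G_n$-fixed ring contains $D$ as an extension of $\Delta$.

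Let $L$ be the universal field of fractions of the coproduct of $K$ and $D$ over $\Delta$. The group $G_n$ acts on $L$, as given on $K$ and trivially on $D$. Form the ring generated over $K$ by symbols $[g,a]$ $(g\in G,\ a\in L)$, subject to the requirements that $a\mapsto[g,a]$ be a ring homomorphism for each $g$, and that
$$[gg_1,a]=[g,g_1(a)]\quad(g_1\in G_n),\qquad [g,a]=g(a)\quad(a\in K).$$
This ring is a coproduct over $K$ of division rings indexed by $G/G_n$. The group $G$ acts on it by $g'[g,a]=[g'g,a]$, extending the action on $K$, and $G_n$ fixes $[1,D]$ pointwise. By Theorem \ref{cohn}, its universal field of fractions serves as $K'$.
\end{proof}

Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. If $K$ is a $G$-field, then so is the ultrapower $K^{\mathcal U}\supseteq K$.

\begin{prop}\label{vring}
Let $K$ be the union of an increasing chain of $G$-fields $K_\alpha$ of length $\omega_1$, in which $K_\alpha\subseteq K_\alpha^{\mathcal U}\subseteq K_{\alpha+1}$ for all $\alpha$. Then $\Gamma(K)$ is a left V-ring.
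\end{prop}

\begin{proof}
Let $L$ be a left ideal of $\Gamma(K)$, and let $a\notin L$. We need a maximal left ideal which contains $L$ but not $a$. Write $L\cap\Gamma_n(K)=\Gamma_n(K)e_n$ with $e_n$ idempotent, so that $e_j=e_je_n$ for $j\le n$. Choose $\alpha$ such that $a$ and all the $e_n$ lie in $\Gamma(K_\alpha)$. We have $a(1-e_n)\neq0$, and $K_\alpha$ is a faithful $\Gamma(K_\alpha)$-module. So there is $v_n\in K_\alpha$ with $e_nv_n=0$ and $av_n\neq0$; note that $e_jv_n=0$ for all $j\le n$. The element $v\in K_\alpha^{\mathcal U}\subseteq K$ represented by $(v_n)$ therefore satisfies $Lv=0$ and $av\ne0$. Since $K$ is a simple module, the annihilator of $v$ is the desired left ideal.
\end{proof}

\section{Marked algebras: amalgamation in general position}\label{marked}

We now describe the finite approximations to our example. They are built from idealizers of right ideals, in the sense of Robson \cite{Rob}. As usual, $\omega_1$ is the set of countable ordinals.

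\begin{defn}
A \emph{marked algebra} is a simple artinian ring $A$ together with a finite set $F(A)\subseteq\omega_1$ and pairwise orthogonal idempotents $q_x=q_x(A)\neq0,1$, one for each $x\in F(A)$. For $x\in\omega_1\setminus F(A)$ we put $q_x=1$. For every $x\in\omega_1$ we define
$$\m_x(A)=(1-q_x)A=\{a\in A\mid q_xa=0\},\qquad O_x(A)=\{a\in A\mid q_xa=q_xaq_x\}.$$
\end{defn}

Thus $O_x(A)$ is the idealizer of the right ideal $\m_x(A)$. The map $a\mapsto\bar a=q_xa$ is a ring homomorphism from $O_x(A)$ onto $q_xAq_x$, with kernel $\m_x(A)$. We identify the simple artinian ring $q_xAq_x$ with
$$E_x(A)=O_x(A)/\m_x(A).$$
If $x\notin F(A)$, then $\m_x(A)=0$ and $O_x(A)=E_x(A)=A$.

\begin{defn}
For marked algebras $A$ and $B$, we write $A\le B$ in case $A$ is a subalgebra of $B$, and $\m_x(A)\subseteq\m_x(B)$ and $O_x(A)\subseteq O_x(B)$ for all $x\in\omega_1$.
\end{defn}

This relation is transitive. If $A\le B$, then $F(A)\subseteq F(B)$, and there is an induced homomorphism $E_x(A)\to E_x(B)$ for each $x$. It is injective, as $E_x(A)$ is simple, and we treat it as an inclusion.

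\begin{lem}\label{contraction}
If $A\le B$, then $q_x(B)\in Bq_x(A)$ and $\m_x(B)\cap A=\m_x(A)$ for all $x$.
\end{lem}

\begin{proof}
Write $q=q_x(A)$. The first assertion holds because $1-q\in\m_x(B)$. If $a\in\m_x(B)\cap A$, then $qa=a-(1-q)a$ lies in $\m_x(B)$. So $qaAq$ lies in the kernel of $E_x(A)\to E_x(B)$, and hence is zero. As $A$ is prime, $qa=0$.
\end{proof}

Here is the notion of general position which will prevent primitivity.

\begin{defn}
Let $S\subseteq S'$ be directed unions of simple artinian rings, let $q\in S$ be idempotent, and let $w\in S'q$. For $\delta>0$, the pair $(w,q)$ is \emph{$\delta$-transversal over $S$} in case, for all $a\in S$,
$$\rk(wa)<\delta\ \Longrightarrow\ \rk(wa)=\rk(qa).$$
It is \emph{transversal over $S$} in case this holds for some $\delta>0$.
\end{defn}

For instance, if $(w,1)$ is transversal over $S$, then the kernel of $w$ meets the range of no nonzero element of $S$ of sufficiently small rank. The following is immediate from the definition.

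\begin{rem}\label{transitive}
If $(w,q)$ is transversal over $S$, and $(q,1)$ is transversal over a smaller ring $S_0$, then $(w,1)$ is transversal over $S_0$.
\end{rem}

Simple artinian rings can always be amalgamated, by a theorem of Schofield \cite{S}. The key result of this section is a refinement which respects the markings, prescribes the residue rings, and preserves transversality.

\begin{prop}\label{amalgam}
Let $A\le A'$ and $A\le A^+$ be marked algebras, let $F\subseteq\omega_1$ be a finite set containing $F(A')\cup F(A^+)$, and let $0<\varepsilon<1$. For each $x\in F$, suppose given a simple artinian ring $\Phi_x$ and homomorphisms $E_x(A')\to\Phi_x$ and $E_x(A^+)\to\Phi_x$ which agree on $E_x(A)$. Then there are a marked algebra $B$ with $F(B)=F$, and embeddings $A'\le B$ and $A^+\le B$ which agree on $A$, such that the following hold.
\begin{enumerate}
\item For each $x\in F$ there is an embedding $\Phi_x\to E_x(B)$ whose composites with the given homomorphisms are the inclusions of $E_x(A')$ and $E_x(A^+)$ in $E_x(B)$.
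\item Let $q\in A$ be idempotent, $w\in A'q$, and $\delta>\varepsilon$. If $(w,q)$ is $\delta$-transversal over $A$, then it is $(\delta-\varepsilon)$-transversal over $A^+$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D$ be a division ring containing the division rings underlying $A'$, $A^+$ and all the $\Phi_x$. For $x\in F$ choose a nonzero representation $V_x$ of $\Phi_x$ over $D$. It is also a representation of $E_x(A)$, $E_x(A')$ and $E_x(A^+)$. Define representations of $A$ and of $A'$, respectively, by
$$T_x=Aq_x(A)\otimes_{E_x(A)}V_x,\qquad V'_x=A'q_x(A')\otimes_{E_x(A')}V_x.$$
Multiplication by $q_x(A)$ and by $q_x(A')$ gives surjections $\mu_x:T_x\to V_x$ and $\lambda'_x:V'_x\to V_x$, and
\begin{equation}\label{lambda}
\lambda'_x(av)=\bar a\,\lambda'_x(v)\qquad(a\in O_x(A')).
\end{equation}
In particular, with $q_x=q_x(A)$, we have $\lambda'_x(v)=\lambda'_x(q_xv)$, and $\lambda'_x$ restricts to an $E_x(A)$-linear surjection $q_xV'_x\to V_x$. Since $Aq_xA=A$, we have $V'_x\cong Aq_x\otimes_{E_x(A)}q_xV'_x$. So $\lambda'_x$ induces an $A$-linear surjection $\tau'_x:V'_x\to T_x$ with $\mu_x\tau'_x=\lambda'_x$. Define $V_x^+$, $\lambda^+_x$ and $\tau_x^+$ in the same way, using $A^+$.

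Put $T=\bigoplus_{x\in F}T_x$. By adding further direct summands to $\bigoplus_xV'_x$ and to $\bigoplus_xV_x^+$, we obtain representations $V'$ of $A'$ and $V^+$ of $A^+$ of a common dimension $d>0$, so large that $\dim T\le\varepsilon d$. Extend $\lambda'_x$ and $\lambda_x^+$ by zero on the other summands; then (\ref{lambda}) and its analogue for $A^+$ remain valid. The maps $\tau'_x$ and $\tau_x^+$ combine to give $A$-linear surjections
$$\tau':V'\to T,\qquad \tau^+:V^+\to T.$$
Let $W=\ker\tau'$.

We next identify $V^+$ with $V'$, as generically as is possible over $T$. By Corollary \ref{dichotomy}(2), after enlarging $D$ we may choose an $A$-linear section $s$ of $\tau'$. Now enlarge $D$ again, as in Proposition \ref{intertwiner}, to obtain a generic $A$-linear map $g:V^+\to W$; we drop the tildes. Put
$$\varphi=s\tau^++g:V^+\to V'.$$
Then $\varphi$ is $A$-linear and $\tau'\varphi=\tau^+$. By Corollary \ref{dichotomy}, either $\varphi$ is injective or its image contains $W$. In the latter case $\varphi$ is surjective, because $\tau^+$ is. So in both cases $\varphi$ is bijective.

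Let $B=\End_D(V')$. It contains $A'$, and we embed $A^+$ in $B$ by $a\mapsto\varphi a\varphi^{-1}$. These embeddings agree on $A$. The map $(\lambda'_x)_{x\in F}:V'\to\bigoplus_xV_x$ is surjective. Choose a $D$-linear section of it, with components $\sigma_x:V_x\to V'$, and put $q_x(B)=\sigma_x\lambda'_x$. These are orthogonal idempotents, and they differ from $0$ and $1$ because $0<\dim V_x<d$. So $B$ is a marked algebra with $F(B)=F$. For $x\in F$ we have
$$\m_x(B)=\{b\mid\lambda'_xb=0\},\qquad O_x(B)=\{b\mid\lambda'_xb\in\End_D(V_x)\lambda'_x\},$$
and $E_x(B)\cong\End_D(V_x)\supseteq\Phi_x$. From $\tau'\varphi=\tau^+$ we get $\lambda'_x\varphi=\lambda_x^+$. So (\ref{lambda}) and its analogue show that $A'\le B$, that $A^+\le B$, and that (1) holds.

It remains to prove (2). Let $a\in A^+$, write $b=\varphi a\varphi^{-1}$, and suppose that $\rk(wb)<\delta-\varepsilon$. As $w=wq$, we may replace $a$ by $qa$. Then $bV'\subseteq qV'$, and we must show that $w$ is injective on $bV'$. Apply Proposition \ref{intertwiner} to
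$$h=w\varphi a=ws\tau^+a+(w|_W)\,g\,a.$$
We obtain an idempotent $f\in A$ with $a(\ker h)\subseteq fV^+$ and $wfW\subseteq\im h$. Applying $\varphi$ to the first inclusion gives
\begin{equation}\label{kernel}
\ker w\cap bV'\subseteq fV'.
\end{equation}
As $W$ has codimension at most $\varepsilon d$, the second inclusion gives $\rk(wf)\le\rk(wb)+\varepsilon<\delta$. By transversality over $A$ we conclude that $\rk(wf)=\rk(qf)$. Since $\ker q\subseteq\ker w$, this means that $\ker w\cap fV'=\ker q\cap fV'$. Combining this with (\ref{kernel}), we get $\ker w\cap bV'\subseteq\ker q\cap qV'=0$.
\end{proof}

\section{Marked algebras: the transfinite construction}\label{construction}

By a \emph{system} we mean a set $\PP$ of marked subalgebras of some ring which is directed under $\le$. For a system $\PP$ and $x\in\omega_1$ we put
$$\m_x(\PP)=\bigcup_{A\in\PP}\m_x(A),\qquad O_x(\PP)=\bigcup_{A\in\PP}O_x(A),\qquad E_x(\PP)=O_x(\PP)/\m_x(\PP).$$
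The ring $E_x(\PP)$ is the directed union of the rings $E_x(A)$. A \emph{chart at $x$} is an embedding $E_x(\PP)\to\Gamma(K)$, for some $G$-field $K$, which is bounded on each $E_x(A)$. The chart is \emph{full} in case it is surjective.

\begin{prop}\label{tower}
There is an increasing chain of countable systems $\PP_\alpha$ $(\alpha<\omega_1)$ with the following properties, where $Q_\alpha$ denotes the union of the members of $\PP_\alpha$.
\begin{enumerate}
\item The union of the sets $F(A)$, $A\in\PP_\alpha$, is $\{x\mid x<\alpha\}$.
\item For each $x<\alpha$ there is a full chart $\theta_{x,\alpha}:E_x(\PP_\alpha)\to\Gamma(K_{x,\alpha})$. The $G$-fields and the charts extend one another as $\alpha$ increases, and $K_{x,\alpha}\subseteq K_{x,\alpha}^{\mathcal U}\subseteq K_{x,\alpha+1}$.
\item If $A\in\PP_\alpha$ and $x<\alpha$, then $(q_x(A),1)$ is transversal over $Q_x$.
\end{enumerate}
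\end{prop}

\begin{proof}
Let $\PP_0=\{k\}$, with $F(k)=\emptyset$. At a limit ordinal take unions of the systems, of the $G$-fields, and of the charts; all three properties persist. So suppose that $\PP_\alpha$ has been constructed, and choose a cofinal chain $A_0\le A_1\le\cdots$ in it.

We first obtain a chart $\theta_x:E_x(\PP_\alpha)\to\Gamma(K_x)$ for each $x\le\alpha$. For $x<\alpha$ we take $\theta_{x,\alpha}$, regarded as a map into $\Gamma(K_x)$ with $K_x=K_{x,\alpha}^{\mathcal U}$. For $x=\alpha$ we have $E_x(A_n)=A_n$, and we apply Lemma \ref{extension} successively along $k\subseteq A_0\subseteq A_1\subseteq\cdots$.

Choose finite sets $F_0=F(A_0)\subseteq F_1\subseteq\cdots$, with $F(A_n)\subseteq F_n$, whose union is $\{x\mid x\le\alpha\}$. We recursively construct marked algebras $B_0\le B_1\le\cdots$ with $F(B_n)=F_n$, together with compatible embeddings $A_n\le B_n$. Put $B_0=A_0$. Given $B_n$, for each $x\in F_{n+1}$ we use Lemma \ref{extension} to choose a bounded homomorphism
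$$\psi_{x,n}:E_x(B_n)\to\Gamma(L_{x,n})$$
as follows.
\begin{enumerate}[(a)]
\item If $n=0$ or $x\notin F_n$, then $L_{x,n}\supseteq K_x$, and $\psi_{x,n}$ extends the restriction of $\theta_x$ to $E_x(A_n)$.
\item Otherwise the previous step has provided a subring $\Phi_{x,n-1}$ of $\Gamma(L_{x,n-1})$, embedded in $E_x(B_n)$. Then $L_{x,n}\supseteq L_{x,n-1}$, and $\psi_{x,n}$ extends the inclusion of $\Phi_{x,n-1}$ in $\Gamma(L_{x,n-1})$.
\end{enumerate}
In case (b), Proposition \ref{amalgam}(1) at the previous step shows that $\psi_{x,n}$ agrees with $\psi_{x,n-1}$ on $E_x(B_{n-1})$, and with $\theta_x$ on $E_x(A_n)$. Put $\Phi_{x,n}=\Gamma_m(L_{x,n})$, where $m\ge n$ is so large that this ring contains both $\psi_{x,n}(E_x(B_n))$ and $\theta_x(E_x(A_{n+1}))$. Now let $B_{n+1}$ be given by Proposition \ref{amalgam}, applied with
$$A=A_n,\quad A'=B_n,\quad A^+=A_{n+1},\quad F=F_{n+1},\quad \Phi_x=\Phi_{x,n},\quad \varepsilon=\varepsilon_n=\frac{2^{-n-2}}{\len B_n}.$$

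The direct limit $Q_{\alpha+1}$ of the $B_n$ contains $Q_\alpha$. We put $\PP_{\alpha+1}=\PP_\alpha\cup\{B_n\mid n\ge0\}$, a countable system in which the $B_n$ are cofinal. Property (1) is clear. For $x\le\alpha$ let $K_{x,\alpha+1}=\bigcup_nL_{x,n}$. The maps $\psi_{x,n}$ combine to give a chart $\theta_{x,\alpha+1}$ which extends $\theta_x$. Its image contains every $\Phi_{x,n}$, so it is full. This gives (2).

For (3), fix $n$ and $x\le\alpha$, and put $w=q_x(B_n)$, $q=q_x(A_n)$, and $\delta=1/\len B_n$. By Lemma \ref{contraction} we have $w\in B_nq$. If $a\in A_n$ and $\rk(wa)<\delta$, then $wa=0$, and so $qa=0$ by the same lemma. Hence $(w,q)$ is $\delta$-transversal over $A_n$. Since $\len B_j\ge\len B_n$ for $j\ge n$, we have $\sum_{j\ge n}\varepsilon_j\le\delta/2$. Repeated use of Proposition \ref{amalgam}(2) now shows that $(w,q)$ is $\delta/2$-transversal over every $A_j$ with $j\ge n$, and therefore over $Q_\alpha$. The pair $(q,1)$ is transversal over $Q_x$: by induction if $x<\alpha$, and because $q=1$ if $x=\alpha$. So $(w,1)$ is transversal over $Q_x$ by Remark \ref{transitive}. Finally, for $A\in\PP_\alpha$ the only new case of (3) is $x=\alpha$, where $q_x(A)=1$.
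\end{proof}

\section{Prime non-primitive V-rings}\label{final}

With notation as in Proposition \ref{tower}, let $\PP=\bigcup_\alpha\PP_\alpha$ and $Q=\bigcup_\alpha Q_\alpha$. For $A\in\PP$ put $R(A)=\bigcap_xO_x(A)$. If $A\le B$ then $R(A)\subseteq R(B)$, so we may define
$$R=\bigcup_{A\in\PP}R(A),\qquad P_x=R\cap\m_x(\PP)\quad(x\in\omega_1).$$
Thus $P_x$ is the kernel of the natural homomorphism $R\to E_x(\PP)$. By Lemma \ref{contraction}, an element $a\in R(A)$ lies in $P_x$ if and only if $q_x(A)a=0$. We collect the basic properties of these objects.

\begin{lem}\label{basic}
\begin{enumerate}
\item Each $R(A)$ is left and right artinian.
\item Each $R/P_x$ is a simple, von Neumann regular, left V-ring. The ideals $P_x$ are distinct and nonzero.
\item Each nonzero element of $R$ lies in only finitely many $P_x$, and $R$ is prime.
\item If $a\in P_x$, then $ea=a$ for some $e\in P_x$.
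\item If $u\in A\in\PP$, and $b\in R$ lies in $P_x$ for all $x\in F(A)$, then $bu\in R$.
\end{enumerate}
\end{lem}

\begin{proof}
Given $A\in\PP$, write $q_x=q_x(A)$ and $p=1-\sum_{x\in F(A)}q_x$. Then
\begin{equation}\label{triangular}
R(A)=pA\oplus\bigoplus_{x\in F(A)}q_xAq_x.
\end{equation}

(1) This is a block triangular ring. Its nonzero diagonal blocks are simple artinian, and each off-diagonal block $pAq_x$ has finite length over $pAp$ and over $q_xAq_x$.

(2) The members $A$ of $\PP$ with $x\in F(A)$ are cofinal, and for these $R(A)\to E_x(A)$ is onto by (\ref{triangular}). So $R/P_x\cong E_x(\PP)\cong\Gamma(\bigcup_\alpha K_{x,\alpha})$, and Lemma \ref{structure} and Proposition \ref{vring} apply. If $x\ne y$ both lie in $F(A)$, then $q_y\in P_x\setminus P_y$.

(3) A nonzero element of $R(A)$ lies in no $P_x$ with $x\notin F(A)$. Hence any two nonzero elements $a,b$ of $R$ remain nonzero in some simple ring $R/P_x$, and so $aRb\ne0$.

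(4) Choose $A$ with $a\in R(A)$ and $x\in F(A)$, and take $e=1-q_x$.

(5) Choose $B\ge A$ in $\PP$ with $b\in R(B)$. For $x\in F(A)$, the element $b$ lies in the right ideal $\m_x(B)$, so $bu\in\m_x(B)\subseteq O_x(B)$. For $x\notin F(A)$ we have $u\in A=O_x(A)\subseteq O_x(B)$, so again $bu\in O_x(B)$.
\end{proof}

Transversality now allows us to identify all of the simple left modules.

\begin{prop}\label{simples}
Every simple left $R$-module is annihilated by some $P_x$.
\end{prop}

\begin{proof}
Let $M$ be a maximal left ideal of $R$, and suppose that no $P_x$ annihilates $R/M$. Then $M+P_x=R$ for all $x$.

We first claim that $QM\neq Q$. Otherwise $1=\sum_ju_jm_j$, with $m_j\in M$ and with all $u_j$ in a single $A\in\PP$. Let $I$ be the product of the ideals $P_x$, $x\in F(A)$, in any order (with $I=R$ if $F(A)$ is empty). For $b\in I$ we have $b=\sum_j(bu_j)m_j\in M$ by Lemma \ref{basic}(5). So $I$ annihilates $R/M$. This is impossible, as each $P_x$ maps $R/M$ onto itself.

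By the claim, there are a simple left $Q$-module and a nonzero vector $v$ in it with $Mv=0$. The sets $F(A)$, and hence the integers $\len A$, are unbounded in size. So for each $n\geq 1$ the identity of $Q$ is a sum of idempotents of rank less than $1/n$. One of these, say $e$, has $ev\neq0$, and by simplicity $uev=v$ for some $u\in Q$. We thus obtain elements $a_n=ue\in Q$ with
$$a_nv=v\quad\text{and}\quad\rk(a_n)<1/n.$$
Choose $x\in\omega_1$ so large that all of the $a_n$ lie in $Q_x$.

Since $M+P_x=R$, there is $b\in P_x$ with $bv=v$. Choose $A\in\PP$ with $b\in R(A)$ and $x\in F(A)$, and put $q=q_x(A)$. Then $qb=0$, so $qv=0$. On the other hand $(q,1)$ is transversal over $Q_x$, by Proposition \ref{tower}(3). So $\rk(qa_n)=\rk(a_n)$ for some $n$. In a simple artinian subring containing $q$ and $a_n$, this equality says that $qa_n$ and $a_n$ generate the same left ideal. Writing $a_n=u'qa_n$, we arrive at
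$$v=a_nv=u'qa_nv=u'qv=0,$$
a contradiction.
\end{proof}

Our main result follows quickly.

\begin{thm}\label{main}
Let $k$ be any field, and let $R$ be the $k$-algebra constructed above. Then:
\begin{enumerate}[(i)]
\item $R$ is a prime left V-ring;
\item $R$ is not left primitive;
\item the nonzero proper ideals of $R$ are the finite intersections of the $\aleph_1$ distinct maximal ideals $P_x$, and each $R/P_x$ is von Neumann regular;
\item $R$ is a directed union of artinian subalgebras; and
\item $R$ is right primitive.
\end{enumerate}
\end{thm}

\begin{proof}
Primeness and (iv) are contained in Lemma \ref{basic}. By Proposition \ref{simples} and Lemma \ref{basic}(2), the left primitive ideals of $R$ are exactly the $P_x$. These are nonzero, which gives (ii).

To complete (i), let $S$ be a simple left $R$-module, say with $P_xS=0$. Let $\chi:L\to S$ be a homomorphism defined on a left ideal $L$. If $a\in L\cap P_x$, choose $e\in P_x$ with $ea=a$; then $\chi(a)=e\chi(a)=0$. So $\chi$ induces a homomorphism on the left ideal $(L+P_x)/P_x$ of the left V-ring $R/P_x$. This homomorphism extends to $R/P_x$, and hence $\chi$ extends to $R$. By Baer's criterion, $S$ is injective.

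By (i), a proper ideal of $R$ is an intersection of maximal left ideals, and so is the intersection of the left primitive ideals which contain it. If the ideal is nonzero, there are only finitely many of these by Lemma \ref{basic}(3). Conversely, a finite intersection of ideals $P_x$ is nonzero because $R$ is prime. Together with Lemma \ref{basic}(2), this proves (iii). In particular every nonzero prime ideal of $R$ is maximal, so (v) follows from Theorem \ref{positive}.
\end{proof}

\begin{cor}
Over any field there is a prime right V-algebra which is not right primitive. So the answer to Fisher's question is no.
\end{cor}

\begin{proof}
Take the opposite ring of $R$.
\end{proof}

We close with some observations on the scope of Theorem \ref{main}.

\begin{rem}
The cardinal $\aleph_1$ in (iii) is as small as possible, by the argument of Fisher and Snider \cite{FS}. Suppose that a prime, fully left idempotent ring $S$ has nonzero ideals $I_1,I_2,\dots$ such that every nonzero ideal contains some $I_n$. Put $b_0=1$, choose $0\ne b_n\in b_{n-1}I_n$, and use (\ref{units}) to find $e_n\in I_n$ with $e_nb_n=b_n$. Then $(1-e_j)b_n=0$ for $j\le n$. So the left ideal $\sum_nS(1-e_n)$ is proper, and any maximal left ideal containing it yields a faithful simple module.
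\end{rem}

\begin{rem}
By (iv), the ring $R$ is strongly $\pi$-regular and is an exchange ring, and by (iii) all of its proper factor rings are von Neumann regular. Nevertheless Corollary \ref{dimone} shows that $R$ itself is neither regular nor a right V-ring. Thus $R$ is also an exchange V-ring which is not regular; compare \cite[Question 2]{DNS}. The same corollary shows that the method of this article does not apply to Fisher's question within the class of regular rings, where a counterexample would need nonzero prime ideals that are not maximal.
\end{rem}

\begin{rem}
The first example of a ring which is primitive on one side only is due to Bergman \cite{Ber}. In Theorem \ref{main} this asymmetry is forced: by Theorem \ref{positive}, \emph{every} prime left V-ring whose nonzero prime ideals are maximal is right primitive. For such rings, primitivity can fail only on the side on which the simple modules are assumed to be injective.
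\end{rem}

\begin{thebibliography}{99}

\bibitem{ABR} G. Abrams, J. P. Bell and K. M. Rangaswamy, \emph{On prime nonprimitive von Neumann regular algebras}, Trans. Amer. Math. Soc. {\bf 366} (2014), 2375--2392.

\bibitem{AB} P. Ara and J. P. Bell, \emph{Primitivity of prime countable-dimensional regular algebras}, Proc. Amer. Math. Soc. {\bf 143} (2015), 2759--2766.

\bibitem{Bac} G. Baccella, \emph{Representation of partially ordered sets over von Neumann regular algebras. More prime, non-primitive regular rings}, arXiv:2312.12194.

\bibitem{Ber} G. M. Bergman, \emph{A ring primitive on the right but not on the left}, Proc. Amer. Math. Soc. {\bf 15} (1964), 473--475.

\bibitem{C1} P. M. Cohn, \emph{Skew Fields: Theory of General Division Rings}, Encyclopedia Math. Appl. 57, Cambridge University Press, 1995.

\bibitem{C2} P. M. Cohn, \emph{Free Ideal Rings and Localization in General Rings}, New Math. Monographs 3, Cambridge University Press, 2006.

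\bibitem{Coz} J. H. Cozzens, \emph{Homological properties of the ring of differential polynomials}, Bull. Amer. Math. Soc. {\bf 76} (1970), 75--79.

\bibitem{DNS} B. Davvaz, Z. Nazemian and A. K. Srivastava, \emph{$V$-rings versus $\Sigma$-$V$ rings}, arXiv:1605.05009.

\bibitem{Dom} O. I. Domanov, \emph{A prime but not primitive regular ring}, Uspekhi Mat. Nauk {\bf 32} (1977), no. 6, 219--220.

\bibitem{F} J. W. Fisher, \emph{Von Neumann regular rings versus V-rings}, in: Ring Theory (Proc. Oklahoma Conf., 1973), Lecture Notes in Pure and Appl. Math. 7, Dekker, 1974, 101--119.

\bibitem{FS} J. W. Fisher and R. L. Snider, \emph{Prime von Neumann regular rings and primitive group algebras}, Proc. Amer. Math. Soc. {\bf 44} (1974), 244--250.

\bibitem{Fl} H. Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. {\bf 37} (1962), 10--16.

\bibitem{G} K. R. Goodearl, \emph{Prime ideals in regular self-injective rings}, Canad. J. Math. {\bf 25} (1973), 829--839.

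\bibitem{K} I. Kaplansky, \emph{Algebraic and Analytic Aspects of Operator Algebras}, CBMS Regional Conf. Ser. in Math. 1, Amer. Math. Soc., 1970.

\bibitem{MV} G. O. Michler and O. E. Villamayor, \emph{On rings whose simple modules are injective}, J. Algebra {\bf 25} (1973), 185--201.

\bibitem{O} B. L. Osofsky, \emph{On twisted polynomial rings}, J. Algebra {\bf 18} (1971), 597--607.

\bibitem{RS} K. M. Rangaswamy and A. K. Srivastava, \emph{Leavitt path algebras with bounded index of nilpotence and simple modules over them}, arXiv:1611.07858.

\bibitem{Rob} J. C. Robson, \emph{Idealizers and hereditary Noetherian prime rings}, J. Algebra {\bf 22} (1972), 45--81.

\bibitem{S} A. H. Schofield, \emph{Representations of Rings over Skew Fields}, London Math. Soc. Lecture Note Ser. 92, Cambridge University Press, 1985.

\end{thebibliography}

\end{document}
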